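\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\End}{\mathrm{End}}
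\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}

\title{Absolute colimits in complex oriented stable $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space $A$ is absolute in a presentable $\infty$-category if $A$-indexed limits commute with all colimits. We determine the $p$-local $\MU$-linear presentable $\infty$-categories in which the Eilenberg--MacLane space $K(\Z/p,k)$ is absolute: they are the products of one $E(k-2)$-local $\infty$-category and $K(n)$-local $\infty$-categories for $n\geq k-1$. No bound on the chromatic height is assumed. The key step is a Nakayama lemma for infinite sums, which excludes infinite height.

We deduce the conjecture of Carmeli--Schlank--Yanovski that $1$-semiadditivity implies $\infty$-semiadditivity for all $p$-local stable presentable $\infty$-categories generated by $\MU$-modules. As further applications we give a universal property of $K(n)$-local spectra at every height, compute all higher commutative monoids in $\MU$-modules and construct $\pi$-finite colimits in Cauchy-complete enriched $\infty$-categories.
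\end{abstract}

\tableofcontents

\section{Introduction}

The $\infty$-category of spectra is determined by a commutation property of limits and colimits:
\begin{enumerate}
\item A presentable $\infty$-category is stable if and only if its finite limits commute with all colimits, see Groth--Shulman \cite{GrothShulman}.
\item Stability is classified by an idempotent algebra for Lurie's tensor product of presentable $\infty$-categories, and this algebra is $\Sp$ \cite[4.8.2]{HA}.
\end{enumerate}
From the enriched point of view finite colimits are absolute for enrichment in spectra: every spectral functor preserves them. Heine \cite{Heine} develops absolute weights and Cauchy-completion over any presentably monoidal $\infty$-category, and constructs tensor products for the resulting Cauchy-complete enriched $\infty$-categories. It is natural to ask which other colimits can be absolute in the stable world, and which idempotent algebras then take the place of $\Sp$.

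Chromatic homotopy theory provides the central examples. In the $\infty$-categories $\Sp_{K(n)}$ and $\Sp_{T(n)}$ the Tate construction of every finite group vanishes \cite{GreenleesSadofsky}, \cite{HoveySadofsky}, \cite{Kuhn}; one says that they are $1$-semiadditive. Hopkins--Lurie \cite{HL} and Carmeli--Schlank--Yanovski \cite{CSY1} prove that they are $\infty$-semiadditive, so that colimits over all $\pi$-finite spaces are absolute. Carmeli--Schlank--Yanovski also proposed two converse statements:
\begin{enumerate}
\item[(A)] Every $1$-semiadditive stable presentable $\infty$-category is $\infty$-semiadditive \cite[Conjecture 1.1.5]{CSY1}.
\item[(B)] The universal $p$-local stable $\infty$-semiadditive $\infty$-category of semiadditive height $n$ is $\Sp_{T(n)}$, see the introduction of \cite{CSY2}.
\end{enumerate}
They prove (A) for localizations of spectra at homotopy rings \cite[Theorem C]{CSY1}, and under the assumption that there are no non-zero objects of infinite chromatic height \cite[Theorem E]{CSY2}. That assumption is a real restriction. Yuan \cite{Yuan} disproves (B) for $n=1$ by making the $p$-complete sphere a higher commutative monoid, and this object has infinite chromatic height. Subramanian \cite{Subramanian} constructs many more such objects. A modified form of (B), due to Schlank, is discussed in \cite{Myers}.

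The goal of this work is to show that in the presence of a complex orientation, absoluteness of a single Eilenberg--MacLane space forces the whole chromatic picture. We fix a prime $p$ and work $p$-locally. We call a space $A$ \emph{absolute} in a stable presentable $\infty$-category $\C$ if $\lim_A:\Fun(A,\C)\to\C$ preserves small colimits. We write $\C_{\leq n}$ and $\C_n$ for the $E(n)$-local and $K(n)$-local objects of $\C$, and set $\C_{\leq -1}=0$.

\begin{theorem}\label{I1}(Theorem \ref{main})
Let $k\geq1$ and let $\D$ be an $\MU$-linear presentable $\infty$-category. The following conditions are equivalent:
\begin{enumerate}
\item The space $K(\Z/p,k)$ is absolute in $\D$.
\item Every $(k-1)$-connected $\pi$-finite space is absolute in $\D$.
\item The localization functors induce an equivalence
$$\D\simeq \D_{\leq k-2}\times\prod_{n\geq k-1}\D_n.$$
\end{enumerate}
\end{theorem}

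We assume neither a monoidal structure on $\D$ nor any form of compact generation. Theorem \ref{I1} gives the following table for $\MU$-linear $\infty$-categories:
\begin{center}
\begin{tabular}{|l|l|}
\hline
Absolute shapes & Idempotent algebra \\ \hline
finite $\infty$-categories & $\Sp_{(p)}$ \\ \hline
$K(\Z/p,1)$ or $K(\Z/p,2)$ & $\prod_{n\geq0}\Sp_{K(n)}$ \\ \hline
$K(\Z/p,k)$ for $k\geq3$ & $L_{k-2}\Sp\times\prod_{n\geq k-1}\Sp_{K(n)}$ \\ \hline
\end{tabular}
\end{center}

For $k=1$ we can weaken linearity. We call $\C$ \emph{complex generated} if it is generated under small colimits by the objects $\MU\ot X$ for $X\in\C$. Examples are all $\infty$-categories linear over a complex orientable $\bE_\infty$-ring, over $\mathrm{ko}$ or over $\mathrm{tmf}$.

\begin{theorem}\label{I2}(Theorem \ref{universal})
A stable presentable $\infty$-category is $1$-semiadditive and complex generated if and only if it is a module over the idempotent algebra $\prod_{n\geq0}\Sp_{K(n)}$. In particular, (A) holds for all complex generated $\infty$-categories.
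\end{theorem}

We obtain a correct version of (B) at all heights:

\begin{corollary}(Corollary \ref{Kn})
The idempotent algebra $\Sp_{K(n)}$ classifies the property of being stable, $p$-local, complex generated and $\infty$-semiadditive of height $n$.
\end{corollary}

We also find that Yuan's sphere has no complex oriented counterpart:

\begin{corollary}(Corollaries \ref{cmon}, \ref{null})
Let $1\leq m\leq\infty$.
\begin{enumerate}
\item The $\infty$-category of $m$-commutative monoids in $\MU$-modules is the product over $n\geq0$ of the $\infty$-categories of $K(n)$-local $\MU$-modules.
\item If a bounded below $p$-complete spectrum $X$ carries an $m$-commutative monoid structure, then $\hom(\MU,X)=0$.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{I1} has three steps.
\begin{enumerate}
\item Tate vanishing for $C_p$ splits the transfer, as in Clausen--Mathew \cite{ClausenMathew}. Over $\MU$ such a splitting writes the identity as an infinite sum of multiples of the coefficients of the $p$-series. At infinite height all partial sums lie in the Jacobson radical. We prove that this is impossible in a non-zero category (Proposition \ref{nakayama}). The statement resembles Positselski's Nakayama lemma for contramodules \cite{Positselski}, but no topology is available here. The only tool is that a natural infinite sum commutes with itself.
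\item We iterate the resulting non-vanishing of the Tate construction, and exclude infinite height for every $K(\Z/p,k)$ (Theorem \ref{infinite}).
\item We separate the finite heights by comparing the ranks computed by Ravenel--Wilson \cite{RW} (Proposition \ref{split}). This is in the spirit of transchromatic character theory \cite{Stapleton}. For $k=1$ and bounded height the splitting is already contained in \cite[Theorem G]{CSY2}.
\end{enumerate}

We make no claim about (A) for $\infty$-categories that are not complex generated, and we do not treat the absoluteness of an arbitrary single $\pi$-finite space.

\subsection{Notation and terminology}
All spectra and all stable presentable $\infty$-categories are $p$-local. In particular $\MU$ denotes $p$-local complex cobordism. We write
\begin{itemize}
\item $B^kC_p$ for $K(\Z/p,k)$,
\item $\hom(X,Y)$ for the mapping spectrum,
\item $W\ot X$ and $X^W$ for the tensor and cotensor of an object $X$ with a space or spectrum $W$,
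\item $F(n)$ for a finite spectrum of type $n$,
\item $\MUP\simeq\bigoplus_{i\in\Z}\Sigma^{2i}\MU$ for periodic complex cobordism, which is an $\bE_\infty$-algebra over $\MU$.
\end{itemize}
For an $\bE_\infty$-ring $R$, an $R$-linear $\infty$-category is a module over $\Mod_R$ in $\PrL$. An $R$-linear monoidal $\infty$-category is an associative algebra in such modules.

A presentable $\infty$-category is $m$-semiadditive if the norm maps from colimits to limits over $m$-truncated $\pi$-finite spaces are equivalences \cite{HL}. This property is classified by the idempotent algebra $\CMon_m$ of $m$-commutative monoids, and $\CMon_m\ot\C\simeq\CMon_m(\C)$ \cite{Harpaz}, \cite[\S5]{CSY2}.

\section{Absolute spaces and chromatic localizations}

In this section we collect formal properties of absolute spaces and the classical results that we use.

\subsection{Chromatic localizations}

\begin{notation}
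Let $\C$ be a stable presentable $\infty$-category. We set $\C_{\leq n}:=L_n\Sp\ot\C$ and $\C_n:=\Sp_{K(n)}\ot\C$. These are reflective subcategories of $\C$, with localization functors $L_n=L_n\bS\ot(-)$ and $L_{K(n)}$. We set $L_{-1}:=0$.
\end{notation}

\begin{remark}\label{chrom}
The following facts are inherited from spectra \cite{HoveyStrickland}, \cite[\S5]{CSY2}.
\begin{enumerate}
\item The functor $L_{K(n)}$ is $L_n$ followed by completion at $F(n)$. So $L_{K(n)}X=0$ if and only if $F(n)\ot L_nX=0$.
\item We have $L_nX=0$ if and only if $L_{K(h)}X=0$ for all $h\leq n$.
\item We have $\C_n\subset\C_{\leq n}$, and $F(n+1)\ot(-)$ vanishes on $\C_{\leq n}$.
\item We have $\C=\C_n$ if and only if $W\ot(-)$ vanishes on $\C$ for every $K(n)$-acyclic spectrum $W$. In this case we call $\C$ $K(n)$-local.
\end{enumerate}
\end{remark}

\begin{notation}
For $k\geq1$ let $\Ch_k:=L_{k-2}\Sp\times\prod_{n\geq k-1}\Sp_{K(n)}$.
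\end{notation}

The factors of $\Ch_k$ are idempotent algebras in $\PrL$ whose pairwise tensor products vanish, and products in $\PrL$ are coproducts. Hence $\Ch_k$ is an idempotent algebra, and $\C$ is a module over it if and only if the functor
$$\Phi:\C\to\Ch_k\ot\C\simeq\C_{\leq k-2}\times\prod_{n\geq k-1}\C_n$$
is an equivalence.

\subsection{Absolute spaces}

\begin{definition}
A space $A$ is absolute in a stable presentable $\infty$-category $\C$ if $\lim_A:\Fun(A,\C)\to\C$ preserves small colimits.
\end{definition}

\begin{lemma}\label{formal}
Let $A$ be absolute in $\C$.
\begin{enumerate}
\item The functor $\lim_A$ commutes with tensoring with spectra, in particular with $L_n$.
\item For $X\in\C$ the canonical map $L_{K(n)}(X^A)\to(L_{K(n)}X)^A$ is an equivalence.
\item If $\C$ is $\MU$-linear, then $A$ is absolute in the $\MU$-linear monoidal $\infty$-category $\End_\MU(\C)$ of $\MU$-linear colimit preserving endofunctors.
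\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because the sphere generates spectra under colimits and shifts.

(2): The object $(L_{K(n)}X)^A$ is $K(n)$-local. The fiber of $X\to L_{K(n)}X$ is annihilated by $F(n)\ot L_n\bS$, and by (1) so is its cotensor with $A$.

(3): The right adjoint $\lim_A$ of the diagonal functor preserves colimits, and so is $\MU$-linear since $\MU$ generates $\Mod_\MU$. Thus both functors form an adjunction of $\MU$-linear $\infty$-categories. We apply the $2$-functor of $\MU$-linear colimit preserving functors out of $\C$.
\end{proof}

\begin{lemma}\label{constant}
Let $m\geq0$ and let $A$ be an $(m+1)$-connected $\pi$-finite space. The diagonal functor $\C_{\leq m}\to\Fun(A,\C_{\leq m})$ is an equivalence.
\end{lemma}

\begin{proof}
The target is the $\infty$-category of $\Sigma^\infty_+\Omega A$-modules in $\C_{\leq m}$. Every $m$-connected $\pi$-finite space is $E(m)$-acyclic \cite{RW}, \cite[Theorem E]{CSY1}. So $\Sigma^\infty_+\Omega A\to\bS$ is an $L_m$-equivalence.
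\end{proof}

\begin{proposition}\label{easy}
In every module over $\Ch_k$ all $(k-1)$-connected $\pi$-finite spaces are absolute. Every module over $\Ch_1$ is $\infty$-semiadditive.
\end{proposition}

\begin{proof}
We may treat each factor separately. On the $E(k-2)$-local factor we apply Lemma \ref{constant}. By the theorem of Hopkins--Lurie \cite{HL}, $\Sp_{K(n)}$ is $\infty$-semiadditive, and hence so is every module over it. There $\lim_A$ is equivalent to the colimit functor.
\end{proof}

\subsection{Complex cobordism of Eilenberg--MacLane spaces}

\begin{notation}
Let $y\in\MU^2(\CP)$ be the orientation. We use the same letter for its restriction to $BC_p$. We write the $p$-series as $[p](y)=\sum_{i\geq0}a_iy^{i+1}$, and set $v_n:=a_{p^n-1}$ and $I_n:=(v_0,\dots,v_{n-1})$. Then $a_i\in I_n$ whenever $i+1<p^n$.

Let $\MU/I_n$ be the tensor product over $\MU$ of the cofibers of $v_0,\dots,v_{n-1}$. Every homogeneous element of $I_n$ acts nilpotently on this module.
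\end{notation}

\begin{remark}\label{classical}
We use the following classical facts.
\begin{enumerate}
\item The fiber of $\MU\to L_n\MU$ lies in the localizing subcategory of $\Mod_\MU$ generated by $\MU/I_{n+1}$ \cite{GreenleesMay}. So an object $X$ of an $\MU$-linear $\infty$-category with $\MU/I_{n+1}\ot_\MU X=0$ is $E(n)$-local.
\item The transfer $\tau:\Sigma^\infty_+BC_p\to\bS$ has the class $[p](y)/y=\sum_i a_iy^i$ in $\MU^0(BC_p)$ \cite[Proposition 4.2]{Quillen}.
\item The map $\MU^*[[y_1,\dots,y_k]]=\MU^*((\CP)^k)\to\MU^*((BC_p)^k)$ is surjective \cite{Landweber}.
\end{enumerate}
\end{remark}

\begin{definition}
A homogeneous power series in $\MU^*[[y_1,\dots,y_k]]$ is primitive if one of its coefficients is a unit of $\pi_0\MU=\Z_{(p)}$.
\end{definition}

The class in the next lemma is Tamanoi's fundamental class \cite{Tamanoi}.

\begin{lemma}\label{class}
Let $k\geq1$. There are a class $x\in\MU^d(B^kC_p)$ with $d>0$ and a map $f:(BC_p)^k\to B^kC_p$ such that $f^*x$ is represented by a primitive power series.
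\end{lemma}

\begin{proof}
Set $\BP\langle-1\rangle=H\F_p$. For $j\geq0$ the connecting map $\BP\langle j-1\rangle\to\Sigma^{2p^j-1}\BP\langle j\rangle$ covers the Milnor operation $Q_j$ up to a unit. So the fundamental class $\iota$ of $B^kC_p$ gives a class in $\BP\langle k-1\rangle^d(B^kC_p)$, where $d=2(1+p+\dots+p^{k-1})$. Its reduction modulo $p$ is a unit multiple of $Q_{k-1}\cdots Q_0\iota$.

In this degree $\BP^d(Y)\to\BP\langle k-1\rangle^d(Y)$ is surjective for every space $Y$, by Wilson's splitting theorem \cite{Wilson}. As $\BP$ is a summand of $\MU$, we obtain a lift $x\in\MU^d(B^kC_p)$.

Let $f$ classify the product $e_1\cdots e_k$ of the generators of $H^1((BC_p)^k;\F_p)$. The $Q_j$ are derivations with $Q_je_i=y_i^{p^j}$ and $Q_jy_i=0$. Hence
$$Q_{k-1}\cdots Q_0(e_1\cdots e_k)=\pm\det\big(y_i^{p^{j}}\big)_{1\leq i\leq k,\ 0\leq j<k}\neq0.$$
By Remark \ref{classical} (3) the class $f^*x$ is represented by a power series. This series has non-zero reduction to $\F_p$-cohomology and so is primitive.
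\end{proof}

\begin{lemma}\label{free}
Let $n\geq0$, $l\geq1$, $r=p^{\binom nl}$ and $R_n:=L_{K(n)}\MUP$. There are $r$ classes in $R_n^0(B^lC_p)$ that induce an equivalence $X^{\oplus r}\simeq X^{B^lC_p}$ for every $K(n)$-local $R_n$-module $X$ in any $\MU$-linear $\infty$-category.
\end{lemma}

\begin{proof}
It suffices to show that $M:=L_{K(n)}(B^lC_p\ot\MUP)$ is a free $R_n$-module on $r$ generators of degree $0$; we then take the dual basis. This is clear for $n=0$, so let $n\geq1$.

The Morava $K$-theory $K(n)_*(B^lC_p)$ is even and of dimension $r$ \cite{RW}, \cite[\S2]{HL}. The $v_n^{-1}\BP/I_n$-homology of a space is free, on generators corresponding to a basis of its $K(n)$-homology \cite{JW}. Hence $\pi_*(M/I_n)$ is free over $\pi_*(R_n/I_n)$ on $r$ generators of degree $0$.

For $j<n$ the module $M/I_j$ is $v_j$-complete. So descending induction on $j$ shows that $\pi_*(M/I_j)$ is even and surjects onto $\pi_*(M/I_{j+1})$. Lifting the generators gives a map $R_n^{\oplus r}\to M$ that is an equivalence modulo $I_n$, and therefore an equivalence.
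\end{proof}

\section{Infinite height}

In this section we prove that $B^kC_p$ is never absolute at infinite height (Theorem \ref{infinite}).

\begin{definition}
An $\MU$-linear $\infty$-category $\D$ has infinite height if for every $n\geq0$ the functor $\MU/I_n\ot_\MU(-):\D\to\D$ is conservative.
\end{definition}

\begin{remark}\label{inherit}
If $\D$ admits a jointly conservative family of exact functors to $\infty$-categories of infinite height that commute with the functors $\MU/I_n\ot_\MU(-)$, then $\D$ has infinite height. So the property passes to module $\infty$-categories, to $\End_\MU(\D)$ and to $\MU$-linear localizations.
\end{remark}

\subsection{A Nakayama lemma for infinite sums}

The next proposition is a statement about ordinary categories.

\begin{proposition}\label{nakayama}
Let $\mathcal A$ be an additive category with countable coproducts. Let $\psi_X:X\to\bigoplus_{\N}X$ be a natural section of the fold map, with components $t_i:X\to X$, and set $s_i:=t_0+\dots+t_i$. If $1-s_i$ is invertible on an object $Y$ for every $i\geq0$, then $Y=0$.
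\end{proposition}

\begin{proof}
The $t_i$ are natural, and so commute with all endomorphisms of $Y$. For a sequence $(u_i)_{i\in\N}$ of endomorphisms of $Y$, let $\int_iu_i$ be the composite
$$Y\xrightarrow{\psi_Y}\bigoplus_\N Y\xrightarrow{(u_i)}Y.$$
This operation is additive. It sends the constant sequence $u$ to $u$, and a finitely supported sequence to $\sum_iu_it_i$.

We claim that every double sequence satisfies
\begin{equation}\label{fubini}
\int_i\int_ju_{ij}=\int_j\int_iu_{ij}.
\end{equation}
Let $\Theta:=(\bigoplus_\N\psi_Y)\circ\psi_Y:Y\to\bigoplus_{\N\times\N}Y$, and let $\sigma$ be the automorphism of the target that interchanges the indices. The two sides of (\ref{fubini}) are $(u_{ij})\circ\Theta$ and $(u_{ij})\circ\sigma\circ\Theta$. Naturality of $\psi$ for the inclusions of the summands gives $\psi_{\bigoplus_\N Y}=\sigma\circ\bigoplus_\N\psi_Y$. Naturality for the morphism $\psi_Y$ gives $\psi_{\bigoplus_\N Y}\circ\psi_Y=\Theta$. So $\sigma\circ\Theta=\Theta$, which proves the claim.

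Now let $g_i:=(1-s_i)^{-1}$, $g_{-1}:=1$ and $w_i:=g_{i-1}g_i$. Then
$$w_i(1-s_i)=g_{i-1},\qquad w_it_i=g_i-g_{i-1}.$$
Set $u_{ij}:=w_i$ for $j>i$, and $u_{ij}:=0$ for $j\leq i$. For fixed $i$ this is a constant sequence minus a finitely supported one. For fixed $j$ it is finitely supported. Hence
$$\int_ju_{ij}=w_i-w_is_i=g_{i-1},\qquad\int_iu_{ij}=\sum_{i<j}w_it_i=g_{j-1}-1.$$
So (\ref{fubini}) reads $\int_ig_{i-1}=\big(\int_jg_{j-1}\big)-1$. Thus the identity of $Y$ is zero.
\end{proof}

\subsection{Non-vanishing of the Tate construction}

Let $R$ be an $\bE_\infty$-ring, $B$ a space and $X$ an object of an $R$-linear $\infty$-category. Then $X^B$ is a module over $R^B$. For $g\in R^*(B)$ of even degree we write $X^B[g^{-1}]$ for the telescope of $g$.

The following description of the Tate construction is well known for spectra, see \cite{AMS}.

\begin{lemma}\label{tate}
Let $X$ be an object of an $\MU$-linear $\infty$-category, with trivial $C_p$-action. The cofiber of the norm map $BC_p\ot X\to X^{BC_p}$ is $X^{BC_p}[y^{-1}]$.
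\end{lemma}

\begin{proof}
Let $L$ be the standard one-dimensional complex representation of $C_p$, so that $EC_p$ is the colimit of the unit spheres $S(jL)$. The object $S(jL)\ot X$ is a finite extension of induced objects, so its norm map is an equivalence. Hence the norm map of $X$ is the colimit of the maps $(S(jL)\ot X)^{hC_p}\to X^{hC_p}$. By the Thom isomorphism their cofibers are $(S^{jL}\ot X)^{hC_p}\simeq\Sigma^{2j}X^{BC_p}$, with transition maps $y$.
\end{proof}

\begin{theorem}\label{nonvanishing}
Let $\D$ be a non-zero $\MU$-linear $\infty$-category of infinite height. There is an $X\in\D$ with $X^{BC_p}[y^{-1}]\neq0$.
\end{theorem}

\begin{proof}
Assume the contrary. By Lemma \ref{tate} the norm map is an equivalence for every object with trivial action. Naturality of the norm for the equivariant diagonal $X\to X^{C_p}$ gives a commutative square, natural in $X$:
$$\begin{array}{ccc}
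BC_p\ot X&\xrightarrow{\ \tau\ot X\ }&(X^{C_p})_{hC_p}\simeq X\\
\downarrow{\scriptstyle\simeq}&&\downarrow{\scriptstyle\simeq}\\
X^{BC_p}&\xrightarrow{\phantom{\ \tau\ot X\ }}&(X^{C_p})^{hC_p}\simeq X.
\end{array}$$
The lower map is evaluation at the base point, which is split by the constant map. So $\tau\ot X$ has a natural section $\varphi$.

The basis of $\MU_*(\CP)$ dual to the powers of $y$ gives a natural equivalence $\CP\ot X\simeq\bigoplus_{i\geq0}\Sigma^{2i}X$. By Remark \ref{classical} (2) the map $\tau\ot X$ factors naturally as
$$BC_p\ot X\to\bigoplus_{i\geq0}\Sigma^{2i}X\xrightarrow{\ \oplus_i a_i\ }\bigoplus_{i\geq0}X\xrightarrow{\text{fold}}X.$$
Composing $\varphi$ with the first two maps gives a natural section $\psi$ of the fold map. Its components are $t_i=a_i\circ\varphi_i$, for natural maps $\varphi_i:X\to\Sigma^{2i}X$.

We show that $1-s_i$ is invertible on every $Y\in\D$, where $s_i=t_0+\dots+t_i$. Let $Q$ be the fiber of $1-s_i:Y\to Y$, and choose $n$ with $a_0,\dots,a_i\in I_n$.

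For $Z\in\D$ the group $\pi_*\hom(Z,Q)$ is an extension of the kernel of $1-s_i$ on $\pi_*\hom(Z,Y)$ by its cokernel. On both of these $s_i$ is the identity. So $s_i$ is invertible on $Q$. It is therefore invertible on $Q':=\MU/I_n\ot_\MU Q$, which lies in the thick subcategory generated by $Q$.

On the other hand, for $j\leq i$ the element $a_j$ acts nilpotently on $Q'$. By naturality of $\varphi_j$ the power $t_j^N$ factors through $a_j^N$, so $t_j$ is nilpotent on $Q'$. The $t_j$ commute, so $s_i$ is nilpotent on $Q'$. Hence $Q'=0$. Since $\D$ has infinite height, $Q=0$.

Proposition \ref{nakayama}, applied to the homotopy category of $\D$, now gives $\D=0$. This is a contradiction.
\end{proof}

\begin{remark}
The proof uses the orientation to split $\CP\ot X$ into its cells, which is what produces an infinite sum. Some such hypothesis is needed, because Yuan's sphere \cite{Yuan} is an object of infinite chromatic height in a $1$-semiadditive $\infty$-category.
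\end{remark}

\subsection{Elementary abelian groups}

Next we replace $y$ by a power series, and then pass to several variables.

\begin{lemma}\label{onevar}
Let $R$ be an $\bE_\infty$-algebra over $\MU$ and $\D$ a non-zero $R$-linear $\infty$-category of infinite height. Let $g=\sum_{j\geq0}g_jy^j\in R^*(\CP)$ be homogeneous of even degree, and assume that some $g_j$ acts invertibly on $\D$. There is an $X\in\D$ with $X^{BC_p}[g^{-1}]\neq0$.
\end{lemma}

\begin{proof}
Let $K_i:=R/g_0\ot_R\dots\ot_RR/g_{i-1}$, where $K_0=R$. By assumption there is a maximal $i$ such that $K_i\ot_R(-)$ is non-zero on $\D$. For every $Z\in\D$ the element $g_i$ acts invertibly on $K_i\ot_RZ$, and $g_0,\dots,g_{i-1}$ act nilpotently.

Let $\D'\subset\D$ be the localization of $\D$ that annihilates precisely the objects annihilated by $K_i$. It is non-zero and of infinite height. Limits in $\D'$ are formed in $\D$, and colimits in $\D'$ are the localizations of colimits in $\D$. So Theorem \ref{nonvanishing} for $\D'$ gives an object $Z$ with $K_i\ot_RZ^{BC_p}[y^{-1}]\neq0$. Set $X:=K_i\ot_RZ$. Since $K_i$ is a perfect $R$-module, $X^{BC_p}[y^{-1}]\neq0$.

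Write $g=\nu+y^iu$ with $\nu=\sum_{j<i}g_jy^j$ and $u=g_i+g_{i+1}y+\cdots$. The class $\nu$ acts nilpotently on $X^{BC_p}$. The class $u$ acts on the constant local system $X$ on $BC_p$ by a map whose fiber is $g_i$, so it acts invertibly on $X^{BC_p}$. Hence $g$ acts invertibly on $X^{BC_p}[y^{-1}]$. This non-zero object is therefore a localization of $X^{BC_p}[g^{-1}]$.
\end{proof}

Let $\V$ be an $\MU$-linear monoidal $\infty$-category and $B$ a space. The functor $\V\to\Mod_{\MU^B}(\V)$, $X\mapsto X^B$, is lax monoidal, and inverting a class $g\in\MU^*(B)$ is monoidal. So for an algebra $T$ in $\V$ and a left $T$-module $X$, the object $X^B[g^{-1}]$ is a left module over the algebra $T^B[g^{-1}]$.

\begin{proposition}\label{severalvar}
Let $\V$ be a non-zero $\MU$-linear monoidal $\infty$-category of infinite height. For every $k\geq0$ and every primitive $x\in\MU^*[[y_1,\dots,y_k]]$ we have $\one^{(BC_p)^k}[x^{-1}]\neq0$.
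\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$ the element $x$ is a unit. For $k\geq1$ we write $x=\sum_jx_jy_k^j$ with $x_j\in\MU^*[[y_1,\dots,y_{k-1}]]$, and choose $j$ such that $x_j$ is primitive. Set
$$R:=\MU^{(BC_p)^{k-1}},\qquad T:=\one^{(BC_p)^{k-1}}[x_j^{-1}].$$
By induction $T$ is a non-zero algebra in $\Mod_R(\V)$.

The $R$-linear $\infty$-category of left $T$-modules is non-zero and of infinite height, and $x_j$ acts invertibly on it. By Lemma \ref{onevar} there is a left $T$-module $X$ with $X^{BC_p}[x^{-1}]\neq0$. This object is a module over $T^{BC_p}[x^{-1}]$, and so over $\one^{(BC_p)^k}[x^{-1}]$. Hence the latter algebra is non-zero.
\end{proof}

\begin{theorem}\label{infinite}
Let $k\geq1$ and let $\D$ be an $\MU$-linear $\infty$-category of infinite height. If $B^kC_p$ is absolute in $\D$, then $\D=0$.
\end{theorem}

\begin{proof}
Set $A:=B^kC_p$ and $\V:=\End_\MU(\D)$. Then $\V$ has infinite height by Remark \ref{inherit}, and $A$ is absolute in $\V$ by Lemma \ref{formal} (3). Let $x$ and $f$ be as in Lemma \ref{class}.

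The class $x$ defines a map $\one\to\Sigma^d\one$ of constant local systems on $A$. This map vanishes on fibers, because $\MU^d(*)=0$ for $d>0$. So its telescope in $\Fun(A,\V)$ is zero. As $\lim_A$ preserves colimits, $\one^A[x^{-1}]=0$.

The map $f$ induces a map of algebras $\one^A[x^{-1}]\to\one^{(BC_p)^k}[(f^*x)^{-1}]$, so the target vanishes as well. By Proposition \ref{severalvar} we get $\V=0$, and so $\D=0$.
\end{proof}

\section{The classification}

In this section we show that absoluteness separates the finite heights, and prove the main theorem.

\subsection{Separating finite heights}

The next lemma is McCoy's theorem for modules.

\begin{lemma}\label{mccoy}
Let $\Lambda$ be a commutative ring, $H$ a $\Lambda$-module and $r<s$. If an $r\times s$-matrix over $\Lambda$ induces an injection $H^s\to H^r$, then $H=0$.
\end{lemma}

\begin{proof}
Assume $H\neq0$. Let $t\geq0$ be maximal such that some $t\times t$-minor $\Delta$ does not annihilate $H$, and choose $h$ with $\Delta h\neq0$. As $t<s$, we can add a column to the submatrix of $\Delta$. Multiply $h$ by the signed maximal minors of the resulting $t\times(t+1)$-matrix, and extend by zero. This gives a non-zero element of $H^s$. Each entry of its image is zero or, up to sign, a $(t+1)\times(t+1)$-minor times $h$. So the image vanishes.
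\end{proof}

\begin{proposition}\label{split}
Let $k\geq1$ and let $\D$ be an $\MU$-linear $\infty$-category in which $B^kC_p$ is absolute. Let $m\geq\max(k-2,0)$, and let $X_n\in\D_n$ for $n>m$. Then
$$L_m\Big(\prod_{n>m}X_n\Big)=0.$$
\end{proposition}

\begin{proof}
Set $A:=B^kC_p$. The object $X_n$ is a retract of its cotensor with the $\MU$-module $\MUP$, which is a $K(n)$-local $\MUP$-module. So we may assume that $X_n$ is a module over $R_n=L_{K(n)}\MUP$.

We first treat the factors with $n\geq n_0:=\max(m+1,k)$. Let
$$P:=\prod_{n\geq n_0}X_n,\qquad R:=\prod_{n\geq n_0}R_n,\qquad s:=p^{\binom{n_0}k}.$$
Then $P$ is a module over the $\bE_\infty$-ring $R$. For each $n\geq n_0$ we choose $s$ of the $p^{\binom nk}$ classes of Lemma \ref{free}. Together they form $s$ classes in $R^0(A)=\prod_nR_n^0(A)$. These induce a map $c:P^{\oplus s}\to P^A$, which is split injective because it is a product of split injections.

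Let $h\leq m$ and $Q:=L_{K(h)}P$. By Lemma \ref{formal} (2) the map $L_{K(h)}(c)$ is the map $c':Q^{\oplus s}\to Q^A$ induced by the same classes. So $c'$ is split injective.

Now $Q$ is a $K(h)$-local module over the $R_h$-algebra $S:=L_{K(h)}R$. Let $r:=p^{\binom hk}$. By Lemma \ref{free}, applied to $S$ and to $Q$, the $\pi_0S$-module $S^0(A)$ has a basis of $r$ elements, and this basis identifies $Q^A$ with $Q^{\oplus r}$. Thus $c'$ is given by an $r\times s$-matrix over $\pi_0S$. We have $r<s$, because $n_0>h$ and $n_0\geq k$. Lemma \ref{mccoy} for $H=\pi_0\hom(Q,Q)$ gives $Q=0$. So $L_mP=0$ by Remark \ref{chrom} (2).

A further factor occurs only if $m=k-2$, and it is $X:=X_{k-1}$. Let $G:=\Omega A=B^{k-1}C_p$, and let $N:A\to\D$ be the right Kan extension of $X$ along $*\to A$. The projection $\lim_AN\to N(*)$ is the diagonal $X\to X^G$.

By Lemma \ref{formal} (1) the functor $L_m$ sends this map to the projection $\lim_AL_mN\to L_mN(*)$. The latter is an equivalence by Lemma \ref{constant}. So $L_m$ also inverts the evaluation $X^G\to X$ at the base point, which is a retraction of the diagonal. By Lemma \ref{free} this evaluation is a map $X^{\oplus p}\to X$ given by a $1\times p$-matrix over $\pi_0R_{k-1}$. Lemma \ref{mccoy} for $H=\pi_0\hom(L_mX,L_mX)$ gives $L_mX=0$.
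\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $k\geq1$ and let $\D$ be an $\MU$-linear $\infty$-category. The following conditions are equivalent:
\begin{enumerate}
\item The space $B^kC_p$ is absolute in $\D$.
\item Every $(k-1)$-connected $\pi$-finite space is absolute in $\D$.
\item The functor $\Phi:\D\to\D_{\leq k-2}\times\prod_{n\geq k-1}\D_n$ is an equivalence, that is, $\D$ is a module over $\Ch_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (3) implies (2) by Proposition \ref{easy}, and (2) clearly implies (1). Assume (1). We show that $\Phi$ is conservative and has a fully faithful right adjoint.

By Remark \ref{chrom} (2) the kernel of $\Phi$ is the full subcategory $\D'$ of objects $X$ with $L_nX=0$ for all $n$. It is presentable, and closed under colimits and the action of $\Mod_\MU$. By Lemma \ref{formal} (1) it is closed under $B^kC_p$-indexed limits. So $B^kC_p$ is absolute in $\D'$.

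If $X\in\D'$ is annihilated by $\MU/I_{n+1}$, then $X\simeq L_nX=0$ by Remark \ref{classical} (1). So $\D'$ has infinite height, and Theorem \ref{infinite} gives $\D'=0$.

The right adjoint of $\Phi$ sends $(Y,(X_n)_{n\geq k-1})$ to $X:=Y\times\prod_nX_n$. If $k\geq2$, Proposition \ref{split} for $m=k-2$ gives $L_{k-2}X\simeq Y$. Now let $m\geq k-1$. The functor $L_{K(m)}$ annihilates $Y$ and the finitely many $X_n$ with $n<m$, by Remark \ref{chrom}. It annihilates $\prod_{n>m}X_n$ by Proposition \ref{split}. So $L_{K(m)}X\simeq X_m$. Hence the counit is an equivalence.
\end{proof}

Since $\Ch_k$ is idempotent and $\Ch_1=\Ch_2$, we obtain the following corollary:

\begin{corollary}
Let $\D$ be an $\MU$-linear $\infty$-category.
\begin{enumerate}
\item The functor $\D\to\Ch_k\ot\D$ is initial among $\MU$-linear colimit preserving functors to $\infty$-categories in which $B^kC_p$ is absolute.
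\item If $BC_p$ or $B^2C_p$ is absolute in $\D$, then $\D$ is $\infty$-semiadditive.
\end{enumerate}
\end{corollary}

\section{Applications}

\subsection{A universal property of $K(n)$-local spectra}

\begin{definition}
A stable presentable $\infty$-category $\C$ is complex generated if it is generated under small colimits by the objects $\MU\ot X$ for $X\in\C$.
\end{definition}

\begin{example}\label{examples}
Let $R$ be an $\bE_\infty$-ring that lies in the thick subcategory of $\Mod_R$ generated by $\MU\ot R$. Then every $R$-linear $\infty$-category is complex generated.

This applies if $R$ is complex orientable, since then $R$ is a retract of $\MU\ot R$. It also applies to $\mathrm{ko}$ and $\mathrm{tmf}$. These become complex orientable algebras after tensoring with a suitable finite spectrum of type $0$ \cite{Mathew}, and such a spectrum generates the sphere as a thick subcategory.
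\end{example}

We use two results on semiadditive height from \cite{CSY2}.
\begin{enumerate}
\item[(a)] There is an idempotent algebra classifying the stable $p$-local $\infty$-semiadditive $\infty$-categories of height $n$, and $\Sp_{K(n)}$ is a module over it \cite[Theorems F and 4.4.5]{CSY2}. A non-zero $\infty$-category has at most one height.
\item[(b)] Let $\C$ be stable, presentable and $1$-semiadditive. Assume that $Y=0$ whenever $\hom(X,Y)=0$ for all $X$ that are annihilated by some $F(n)$. Then $\C$ is $\infty$-semiadditive, and $\C\simeq\prod_{n\geq0}\C^{(n)}$ with $\C^{(n)}$ of height $n$ \cite[Theorem E]{CSY2}.
\end{enumerate}

\begin{theorem}\label{universal}
A stable presentable $\infty$-category $\C$ is $1$-semiadditive and complex generated if and only if it is a module over $\prod_{n\geq0}\Sp_{K(n)}$. In this case $\C$ is $\infty$-semiadditive.
\end{theorem}

\begin{proof}
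A module over $\Ch_1=\prod_n\Sp_{K(n)}$ is $\infty$-semiadditive by Proposition \ref{easy}. It is complex generated, because every non-zero object generates $\Sp_{K(n)}$ as a localizing subcategory \cite[Theorem 7.5]{HoveyStrickland}.

Conversely, let $\C$ be $1$-semiadditive and complex generated. Then $\D:=\Mod_\MU(\C)$ is $1$-semiadditive, so $BC_p$ is absolute in $\D$. Theorem \ref{main} gives $\D\simeq\prod_n\D_n$.

We verify the assumption of (b). Let $Y$ be as there, and let $Y^\MU\in\D$ be its image under the right adjoint of the forgetful functor. Every $Z\in\D_n$ is annihilated by $F(n+1)$, so
$$\hom_\D(Z,Y^\MU)\simeq\hom_\C(Z,Y)=0.$$
Thus all components of $Y^\MU$ vanish, and $Y^\MU=0$. So $\hom_\C(\MU\ot X,Y)=0$ for all $X\in\C$, and $Y=0$. By (b) we get $\C\simeq\prod_n\C^{(n)}$.

It remains to show that $\C^{(n)}$ is $K(n)$-local. The $\infty$-category $\Mod_\MU(\C^{(n)})$ has height $n$. By Theorem \ref{main} it is a product of $K(h)$-local $\infty$-categories, and these have height $h$ by (a). So it is $K(n)$-local. Hence every $K(n)$-acyclic spectrum annihilates the objects $\MU\ot X$ for $X\in\C^{(n)}$. These objects generate the factor $\C^{(n)}$, and we conclude by Remark \ref{chrom} (4).
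\end{proof}

Theorem \ref{universal} and (a) give the following corollary:

\begin{corollary}\label{Kn}
A presentable $\infty$-category is a module over $\Sp_{K(n)}$ if and only if it is stable, $p$-local, complex generated and $\infty$-semiadditive of height $n$.
\end{corollary}

\subsection{Higher commutative monoids}

\begin{corollary}\label{cmon}
Let $1\leq m\leq\infty$ and let $\C$ be complex generated. There is a canonical equivalence
$$\CMon_m(\C)\simeq\prod_{n\geq0}\C_n,$$
under which the forgetful functor to $\C$ takes the product. In particular, the free $m$-commutative monoid on an $\MU$-module $M$ has underlying module $\prod_nL_{K(n)}M$.
\end{corollary}

\begin{proof}
The $\infty$-category $\CMon_m\ot\C$ is $1$-semiadditive and complex generated, and so a module over $\Ch_1$ by Theorem \ref{universal}. Moreover $\Ch_1$ is a module over $\CMon_m$. So there are equivalences $\CMon_m\ot\C\simeq\Ch_1\ot\CMon_m\ot\C\simeq\Ch_1\ot\C$ under $\C$. We pass to right adjoints.
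\end{proof}

\begin{corollary}\label{null}
Let $X$ be a bounded below $p$-complete spectrum that underlies an $m$-commutative monoid in spectra for some $m\geq1$. Then $\hom(\MU,X)=0$. In particular, the $p$-completions of $\MU$, $\mathrm{ku}$, $\mathrm{ko}$ and $\mathrm{tmf}$ carry no such structure.
\end{corollary}

\begin{proof}
The cotensor $\hom(\MU,X)$ underlies an $m$-commutative monoid in $\MU$-modules. By Corollary \ref{cmon} it is a product of $K(n)$-local spectra $X_n$. Since $X$ is $H\F_p$-local, so is every $X_n$. But a $K(n)$-local spectrum is $H\F_p$-acyclic, so $X_n=0$.

If $X$ is a module over a ring $R$ as in Example \ref{examples}, then $\hom_R(\MU\ot R,X)=0$ forces $X=0$.
\end{proof}

\subsection{Cauchy-complete enriched $\infty$-categories}

Let $\V$ be a presentably monoidal $\infty$-category and $A$ a space. Conical $A$-indexed colimits are the colimits weighted at the trivial weight on $A$. By \cite[\S5.5]{Heine} this weight is absolute if and only if $\lim_A:\Fun(A,\V)\to\V$ is $\V$-linear and preserves small colimits. A $\V$-enriched $\infty$-category is Cauchy-complete if it admits all colimits with absolute weight.

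\begin{corollary}
Let $k\geq1$ and let $\V$ be an $\MU$-linear monoidal $\infty$-category. The trivial weight on $B^kC_p$ is absolute if and only if $\V$ is a module over $\Ch_k$. In this case every Cauchy-complete $\V$-enriched $\infty$-category admits conical colimits indexed by all $(k-1)$-connected $\pi$-finite spaces, and every $\V$-enriched functor preserves them.
\end{corollary}

\begin{proof}
If the weight is absolute, $\V$ is a module over $\Ch_k$ by Theorem \ref{main}.

Conversely, let $\V$ be a module over $\Ch_k$ and let $A$ be a $(k-1)$-connected $\pi$-finite space. By Proposition \ref{easy} the diagonal functor $\Ch_k\to\Fun(A,\Ch_k)$ has a right adjoint that preserves small colimits. Since $\Ch_k$ is idempotent, this is an adjunction of $\Ch_k$-modules. Tensoring with $\V$ over $\Ch_k$ shows that $\lim_A:\Fun(A,\V)\to\V$ is $\V$-linear and preserves small colimits. So the trivial weight on $A$ is absolute.
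\end{proof}

\end{document}
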